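\documentclass[reqno]{amsart}
\usepackage{amssymb, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\varphi}
\newcommand{\ud}{\mathbb D}
\newcommand{\uc}{\partial\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\thmskp}{\vskip12pt}

\begin{document}

\title[Unitary Equivalence of Composition Operators]{Unitary Equivalence of Composition Operators with Denjoy--Wolff Point on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell-Wright showed that a composition operator on the Hardy space determines its symbol, up to conjugation by a rotation, when the symbol has a fixed point in the disk and the origin has an infinite orbit. We remove the fixed point hypothesis for rational symbols and, more generally, for symbols analytic across the unit circle. We reach the same conclusion, with no smoothness assumption, for every inner symbol that moves the origin. The method also determines which linear fractional maps that move the origin induce reducible composition operators.
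\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\ud$ for the open unit disk and $H^2$ for the Hilbert space of analytic functions on $\ud$ with square summable Taylor coefficients. Its inner product is
\[
\langle f,g\rangle=\int_{\uc} f\,\bar g\,dm,
\]
where $m$ is normalized arc length. Evaluation at $w\in\ud$ is represented by the kernel $K_w(z)=(1-\bar wz)^{-1}$. Each analytic self-map $\p$ of $\ud$ induces a bounded operator $C_\p f=f\circ\p$ on $H^2$, and $C_\p^*K_w=K_{\p(w)}$.

How much of $\p$ can be recovered from $C_\p$ as an abstract Hilbert space operator? A rotation is always lost. For $|\lambda|=1$ the unitary operator $f(z)\mapsto f(\lambda z)$ carries $C_\p$ to the composition operator with symbol $\bar\lambda\p(\lambda z)$. We call this symbol a \emph{rotation conjugate} of $\p$. More can be lost. The maps $z^2$ and $z^3$ induce operators that send monomials to monomials, and each of these is the direct sum of a one-dimensional identity and a unilateral shift of infinite multiplicity.

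The problem of deciding when $C_\p$ and $C_\psi$ are unitarily equivalent was taken up by Campbell-Wright \cite{CW}; see also \cite{CoM}, Section 9.2. Her theorem gives rotation conjugacy when $\p$ fixes a point of $\ud$ and the origin has an infinite orbit. It does not apply to maps with no fixed point in $\ud$, and we know of no general result for them.

Here we solve the problem for all such maps that are rational or, more generally, analytic across $\uc$: two of them induce unitarily equivalent operators only if they are rotation conjugates (Theorem \ref{T:main}). We also solve it for all inner functions that move the origin (Proposition \ref{P:inner}). We do not solve it for arbitrary symbols, and the cases left open are listed at the end of the paper. The main step is to pick out the constant functions from a possibly infinite-dimensional eigenspace of $C_\p$. We do this by studying the action of $C_\p^*$ near the boundary point to which the iterates of $\p$ converge.

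\section{Background}\label{S:back}

Let $\p_n$ denote the $n$th iterate of $\p$. The points $\p_n(0)$, $n\geq0$, form the \emph{orbit of the origin}. Unless $\p$ is an automorphism with a fixed point in $\ud$, the iterates converge locally uniformly to a point $\omega\in\overline{\ud}$, the Denjoy--Wolff point. We have $|\omega|=1$ exactly when $\p$ has no fixed point in $\ud$. In that case the orbit of the origin is infinite, the angular derivative satisfies $0<\p'(\omega)\leq1$, and the spectral radius is
\begin{equation}\label{E:radius}
r(C_\p)=\p'(\omega)^{-1/2}
\end{equation}
(\cite{CoM}, Chapter 2 and Theorem 3.9).

Call $g\in H^2$ \emph{invariant} for $\p$ if $g\circ\p=g$. Often only the constants are invariant.

\begin{lemma}\label{L:const}
Every invariant function for $\p$ is constant in each of these cases:
\begin{itemize}
\item[(i)] $\p$ fixes a point of $\ud$ and is not an automorphism of finite order;
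\item[(ii)] the orbit of the origin is infinite and $\sum_n(1-|\p_n(0)|)=\infty$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} An invariant function $g$ is constant on each orbit. In case (i), either all orbits converge to the fixed point, or $\p$ is an automorphism of infinite order and some orbit is dense in a circle inside $\ud$. In case (ii), the zeros of $g-g(0)$ violate the Blaschke condition.\qed

\thmskp

The known rigidity theorem is the following.

\begin{theorem}[Campbell-Wright \cite{CW}]\label{T:CW}
Suppose that $\p$ is not an automorphism, that it fixes a point of $\ud$, and that the orbit of the origin is infinite. If $C_\psi$ is unitarily equivalent to $C_\p$, then $\psi$ is a rotation conjugate of $\p$.
\end{theorem}

We isolate the idea behind it, since we shall use it too.

\begin{lemma}\label{L:orbit}
Suppose $U$ is unitary, $UC_\psi=C_\p U$, and $U1$ is constant. Then some rotation conjugate of $\psi$ agrees with $\p$ at every point $\p_n(0)$.
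\end{lemma}

\noindent\emph{Proof.} We may assume $U1=1$. Put $a_n=\p_n(0)$ and $b_n=\psi_n(0)$. Since $U$ also intertwines the adjoints and $1=K_0$, we have $UK_{b_n}=K_{a_n}$. Taking inner products gives $a_n\bar a_k=b_n\bar b_k$ for all $n$ and $k$, so $a_n=\bar\lambda b_n$ for one unimodular $\lambda$. The map $\bar\lambda\psi(\lambda z)$ then sends $a_n$ to $a_{n+1}$.\qed

\thmskp

The function $U1$ is always invariant for $\p$. Lemmas \ref{L:const} and \ref{L:orbit} therefore prove Theorem \ref{T:CW}, and they give the same conclusion whenever condition (ii) holds.

Two things can go wrong when $|\omega|=1$. The orbit may satisfy the Blaschke condition, so that it is not a set of uniqueness. Analyticity at $\omega$ repairs this. More seriously, there may be many invariant functions. For example, the affine map
\begin{equation}\label{E:affine}
\alpha_q(z)=qz+1-q\qquad(0<q<1)
\end{equation}
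leaves invariant the bounded functions $(1-z)^{2\pi ik/\log q}$, $k\in\mathbb Z$. We shall see in Section \ref{S:example} that some unitary operator commuting with $C_{\alpha_q}$ does move the constants. Our task is to show that, among symbols analytic across $\uc$, this example is essentially the only one.

The tool comes from work on norms. For linear fractional $\p$, Cowen's adjoint formula \cite{Cow} writes $C_\p^*C_\p$ as a weighted composition operator plus an operator of rank one; see Hammond \cite{Ham}. Basor and Retsek (\cite{BR}, Lemma 3.2) showed that when $\p(1)=1$ the symbol $\tau$ of this weighted composition operator becomes a real translation on the right half-plane. Hammond, Moorhouse and Robbins \cite{HMR} extended the adjoint formula to rational symbols. We need local versions of these facts.

\section{The Adjoint Near the Denjoy--Wolff Point}\label{S:local}

Call a self-map of $\ud$ \emph{regular} if it is analytic on a neighborhood of $\overline\ud$. Rational self-maps are regular, and so are the iterates of a regular map. If $\chi$ is regular and $\chi(\zeta)=1$ at a point $\zeta\in\uc$, then $\zeta\chi'(\zeta)>0$ by the Julia--Carath\'eodory theorem. Let
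\[
\Gamma(z)=\frac{1+z}{1-z},
\]
which maps $\ud$ onto the right half-plane $\mathbb H$ and sends $1$ to $\infty$.

\begin{lemma}\label{L:adjoint}
Let $\chi$ be a regular self-map with $\chi(1)=1$, and let $\zeta_1,\dots,\zeta_p$ be the points of $\uc$ at which $\chi=1$. There are a disk $N$ centered at $1$ and analytic functions $c_j$, $s_j$ on $N$, with $s_j(1)=\zeta_j$ and $s_j(N\cap\ud)\subset\ud$, such that for every $f\in H^2$
\begin{equation}\label{E:adjoint}
(C_\chi^*f)(w)=\sum_{j=1}^p c_j(w)f(s_j(w))+R_f(w)\qquad(w\in N\cap\ud),
\end{equation}
where $R_f$ is analytic on all of $N$. Moreover $c_j(1)=1/|\chi'(\zeta_j)|$, and the maps $\tau_j=\chi\circ s_j$ satisfy
\begin{equation}\label{E:tau}
(\Gamma\circ\tau_j\circ\Gamma^{-1})(W)=W+t_j+O(1/W)\qquad(W\to\infty)
\end{equation}
for some real numbers $t_j$.
\end{lemma}

\noindent\emph{Proof.} Put $\chi^\#(\zeta)=\overline{\chi(1/\bar\zeta)}$. This function is analytic on a neighborhood of $\{|\zeta|\geq1\}$ and equals $\bar\chi$ on $\uc$. Hence
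\[
(C_\chi^*f)(w)=\langle f,K_w\circ\chi\rangle=\frac1{2\pi i}\int_{\uc}\frac{f(\zeta)}{1-w\chi^\#(\zeta)}\,\frac{d\zeta}{\zeta}.
\]
Since $(\chi^\#)'(\zeta_j)=-\bar\zeta_j|\chi'(\zeta_j)|$, each $\zeta_j$ is a simple zero of $1-\chi^\#$. Choose $r<1$ so that $\chi^\#$ is analytic on the closed annulus $r\leq|\zeta|\leq1/r$ and $1-\chi^\#$ has no other zeros there.

For $w$ in a small disk $N$ about $1$, Rouch\'e's theorem and the implicit function theorem show that $1-w\chi^\#$ has exactly $p$ zeros $s_j(w)$ in this annulus. They are simple, lie in its interior, and depend analytically on $w$. If $|w|<1$ and $|\zeta|\geq1$, then $|w\chi^\#(\zeta)|<1$. Thus $|s_j(w)|<1$ when $|w|<1$.

Because $f(\rho\zeta)\to f(\zeta)$ in $L^2$ as $\rho\to1^-$, we may move the contour inward to $|\zeta|=r$. The integral over that circle is $R_f(w)$, and it is analytic on $N$. Differentiating $w\chi^\#(s_j(w))=1$ gives $(\chi^\#)'(s_j(w))\,s_j'(w)=-w^{-2}$. So the residue at $s_j(w)$ is $c_j(w)f(s_j(w))$, where
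\[
c_j(w)=\frac{w\,s_j'(w)}{s_j(w)}.
\]
This proves (\ref{E:adjoint}). Also $s_j'(1)=\zeta_j/|\chi'(\zeta_j)|$, which gives the value of $c_j(1)$.

For (\ref{E:tau}), let $\Gamma_j(\zeta)=\Gamma(\bar\zeta_j\zeta)$ and $X=\Gamma\circ\chi\circ\Gamma_j^{-1}$. Near infinity, $X(Z)=\kappa Z+\beta+O(1/Z)$ with $\kappa>0$. The equation defining $s_j$ says that $\chi(1/\overline{s_j(w)})=1/\bar w$. In the coordinates $W=\Gamma(w)$ and $Z=\Gamma_j(s_j(w))$ it reads $X(-\bar Z)=-\bar W$. Therefore $\kappa Z=W+\bar\beta+O(1/W)$, and
\[
\Gamma(\tau_j(w))=X(Z)=W+2\re\beta+O(1/W).\qed
\]

\thmskp

Next we record how the orbit behaves when the derivative at the Denjoy--Wolff point is $1$.

\begin{lemma}\label{L:parabolic}
Suppose $\p$ has Denjoy--Wolff point $1$, is analytic at $1$, and satisfies $\p'(1)=1$. Write $\Phi=\Gamma\circ\p\circ\Gamma^{-1}$, so that $\Phi(W)=W+\beta+O(1/W)$ near infinity. Then one of the following holds:
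\begin{itemize}
\item[(i)] $\re\beta>0$ or $\beta=0$, and $\sum_n(1-|\p_n(0)|)=\infty$;
\item[(ii)] $\beta=i\eta$ with $\eta$ real and nonzero, and $\p_n(0)$ is not real for large $n$.
\end{itemize}
If $\p$ has a nonconstant invariant function, then (ii) holds.
\end{lemma}

\noindent\emph{Proof.} Julia's lemma gives $\re(\Phi(W)-W)\geq0$ on $\mathbb H$, so $\re\beta\geq0$. The points $W_n=\Gamma(\p_n(0))$ tend to infinity, and
\[
1-|\p_n(0)|^2=\frac{4\re W_n}{|W_n+1|^2}.
\]
Since $W_{n+1}-W_n\to\beta$, we have $W_n/n\to\beta$. This proves (ii) when $\beta=i\eta\neq0$. When $\re\beta>0$, it shows that $1-|\p_n(0)|$ is comparable to $1/n$.

Suppose $\beta=0$. Then $\Phi(W)-W\sim cW^{-k}$ for some $c\neq0$ and $k\geq1$. A function of this form has nonnegative real part on $\mathbb H$ only if $k=1$ and $c>0$. Hence $W_{n+1}^2-W_n^2\to2c$ and $W_n\sim\sqrt{2cn}$, so $1-|\p_n(0)|$ is comparable to $n^{-1/2}$. The last assertion follows from Lemma \ref{L:const}.\qed

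\thmskp

We now apply $C_\p^{*n}$ to an invariant function and follow the result along the orbits of $\p$.

\begin{theorem}\label{T:limit}
Let $\p$ be regular with Denjoy--Wolff point $1$, and let $g$ be a nonconstant invariant function. Suppose that, for some $n\geq1$ and $\mu\in\mathbb C$,
\begin{equation}\label{E:limit}
\lim_{k\to\infty}(C_\p^{*n}g)(\p_k(z))=\mu\,g(z)\qquad(z\in\ud).
\end{equation}
Then $\mu$ is real and positive. If $\p'(1)<1$, then
\begin{equation}\label{E:mass}
\mu=\sum_{\zeta\in\uc,\ \p_n(\zeta)=1}\frac1{|\p_n'(\zeta)|}.
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Apply Lemma \ref{L:adjoint} to $\chi=\p_n$, and put $\kappa_j=c_j(1)>0$. Since $g=g\circ\chi$, we have $g\circ s_j=g\circ\tau_j$. Thus
\begin{equation}\label{E:local}
(C_\p^{*n}g)(w)=\sum_{j=1}^pc_j(w)g(\tau_j(w))+R_g(w)\qquad(w\in N\cap\ud).
\end{equation}
We substitute $w=\p_k(z)$ and find the limit of each term.

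\smallskip
\emph{Case 1: $q=\p'(1)<1$.} By Koenigs' theorem there are a disk $N'$ about $1$, mapped into itself by $\p$, and a univalent function $\sigma$ on $N'$ with $\sigma(1)=0$ and $\sigma\circ\p=q\sigma$. Fix $z\in N'\cap\ud$ and put $w_k=\p_k(z)$, so that $w_k-1=O(q^k)$. By (\ref{E:tau}), $\tau_j(1)=\tau_j'(1)=1$. Hence $\tau_j(w_k)=w_k+O(q^{2k})$, and
\[
q^{-k}\sigma(\tau_j(w_k))\longrightarrow\sigma(z).
\]
For large $k$, define $z_k\in N'$ by $\sigma(z_k)=q^{-k}\sigma(\tau_j(w_k))$. Then $z_k\to z$ and $\p_k(z_k)=\tau_j(w_k)$. Invariance gives $g(\tau_j(w_k))=g(z_k)\to g(z)$. Now (\ref{E:limit}) and (\ref{E:local}) yield
\[
\mu g(z)=\Big(\sum_j\kappa_j\Big)g(z)+R_g(1)\qquad(z\in N'\cap\ud).
\]
As $g$ is not constant, $\mu=\sum_j\kappa_j$, which is (\ref{E:mass}).

\smallskip
\emph{Case 2: $\p'(1)=1$.} By Lemma \ref{L:parabolic}, $\Phi(W)=W+i\eta+O(1/W)$ with $\eta\neq0$. We treat $\eta>0$; for $\eta<0$, use lower half-planes in place of upper ones. The argument follows the classical construction of a Fatou coordinate.

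On a half-plane $\im W>y_0$, with $y_0$ large, $\Phi$ is analytic and
\[
\im\Phi(W)\geq\im W+\eta/2,\qquad|\Phi'(W)-1|\leq M(\im W)^{-2}
\]
for some constant $M$. By the chain rule, the derivatives $\Phi_k'$ of the iterates converge uniformly on this half-plane, and $\sup_k|\Phi_k'(W)-1|\to0$ as $\im W\to\infty$.

Fix $L>\eta+\max_j|t_j|$. Let $D\subset\mathbb H$ be the disk of radius $2L$ about $W_*=2L+iy$. Take $y$ so large that $D$ lies in the half-plane above and $|\Phi_k'-1|\leq1/4$ on $D$ for all $k$. The functions
\[
A_k=\Phi_k-\Phi_k(W_*)
\]
converge uniformly on $D$ to a function $A$. Each of $A_k$ and $A$ multiplies distances in $D$ by at least $3/4$, and by Rouch\'e's theorem its range contains the disk $\Delta=\{|u|<3L/2\}$. It follows that $A_k^{-1}(u_k)\to A^{-1}(u)$ whenever $u_k\to u\in\Delta$.

Put $G=g\circ\Gamma^{-1}$, and let $h=G\circ A^{-1}$, a nonconstant analytic function on $\Delta$. Since $G\circ\Phi_k=G$ on $\mathbb H$,
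\begin{equation}\label{E:blowup}
G\big(\Phi_k(W_*)+u_k\big)=G\big(A_k^{-1}(u_k)\big)\longrightarrow h(u)\qquad\text{whenever }u_k\to u\in\Delta.
\end{equation}
The map $\Phi$ sends $\Phi_k(W_*)+u$ to $\Phi_k(W_*)+u+i\eta+o(1)$ and leaves $G$ unchanged. So (\ref{E:blowup}) shows that $h(u+i\eta)=h(u)$ when both points lie in $\Delta$. The disk $\Delta$ contains the square $|\re u|,|\im u|<L$. Therefore $h$ extends from that square to a periodic function on the strip $|\re u|<L$, where
\[
h(u)=\sum_{l\in\mathbb Z}h_l\,e^{2\pi lu/\eta}.
\]

Now take $u$ near $0$ and $z=\Gamma^{-1}(A^{-1}(u))$. Then $g(z)=h(u)$ and $\Gamma(\p_k(z))=\Phi_k(W_*)+u+o(1)$. By (\ref{E:tau}) and (\ref{E:blowup}), $g(\tau_j(\p_k(z)))\to h(u+t_j)$. Equations (\ref{E:limit}) and (\ref{E:local}) become
\[
\mu h(u)=\sum_j\kappa_jh(u+t_j)+R_g(1).
\]
By analytic continuation this holds on the strip $|\re u|<\eta$. Choose $l\neq0$ with $h_l\neq0$ and compare coefficients. Since the $t_j$ are real,
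\[
\mu=\sum_j\kappa_j\,e^{2\pi lt_j/\eta}>0.\qed
\]

\section{Unitary Equivalence}\label{S:equiv}

Throughout this section $U$ is a unitary operator with $UC_\psi=C_\p U$, and
\[
a_n=\p_n(0),\qquad b_n=\psi_n(0).
\]
We may replace $\p$ or $\psi$ by a rotation conjugate at any time. This multiplies $U$ by a unitary operator that fixes the constants.

We begin with inner symbols. For these $C_\p^*C_\p$ is known exactly, and no smoothness is required.

\begin{proposition}\label{P:inner}
Let $\p$ be inner with $\p(0)\neq0$, and let $\psi$ be any analytic self-map of $\ud$. If $UC_\psi=C_\p U$, then $\psi$ is a rotation conjugate of $\p$. If moreover $\psi=\p$ and $\p_2$ is not the identity, then $U$ is a scalar.
\end{proposition}

\noindent\emph{Proof.} For $a\in\ud$ let $T_a$ be the Toeplitz operator whose symbol is the Poisson kernel $(1-|a|^2)/|1-\bar a\zeta|^2$. Its spectrum is the range of the symbol, namely the interval
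\[
\left[\frac{1-|a|}{1+|a|},\ \frac{1+|a|}{1-|a|}\right].
\]
If $v$ is the least harmonic majorant of $|f|^2$, then $v\circ\psi$ majorizes $|f\circ\psi|^2$. Hence $C_\psi^*C_\psi\leq T_{b_1}$. For inner symbols there is equality \cite{Nor}, so $C_\p^*C_\p=T_{a_1}$.

Thus $U^*T_{a_1}U\leq T_{b_1}$. The upper ends of the spectra give $|a_1|\leq|b_1|$, and the lower ends give $|b_1|\leq|a_1|$. So $b_1\neq0$ and $\|C_\psi\|^2=(1+|b_1|)/(1-|b_1|)$. By a theorem of Shapiro \cite{Sha}, a symbol that moves the origin has this norm only if it is inner. Therefore $\psi$ is inner. The iterates $\p_2$ and $\psi_2$ are inner too, so
\[
UT_{b_n}=T_{a_n}U\quad\text{and}\quad|b_n|=|a_n|\qquad(n=1,2).
\]

Let $S$ be multiplication by $z$, and let $Q=I-SS^*$ be the projection onto the constants. Since $T_a=(1-|a|^2)(I-aS^*)^{-1}(I-\bar aS)^{-1}$,
\[
X_a:=(1+|a|^2)I-(1-|a|^2)T_a^{-1}=\bar aS+aS^*+|a|^2Q.
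\]
We have $UX_{b_n}=X_{a_n}U$ for $n=1,2$. The essential norm of $X_a+X_c$ is $2|a+c|$. The commutator $X_aX_c-X_cX_a$ has finite rank and trace $-2i\im(\bar ac)$. Both quantities are unitary invariants, so $\bar a_1a_2=\bar b_1b_2$. After a rotation we may therefore assume $b_1=a_1$ and $b_2=a_2$; no rotation is needed if $\psi=\p$. Now $U$ commutes with $X_{a_1}$ and $X_{a_2}$.

Suppose $a_2=0$. Then $\p_2$ and $\psi_2$ each fix the two points $0$ and $a_1$, so both are the identity, and $\p(z)=\psi(z)=(a_1-z)/(1-\bar a_1z)$.

Suppose $a_2\neq0$. We claim that $U1$ is constant.
\begin{itemize}
\item If $a_2=a_1$, then $\p$ fixes $a_1$ and is not injective, so Lemma \ref{L:const} applies.
\item If $a_2=ta_1$ with $t$ real and $t\neq0,1$, then $X_{a_2}-tX_{a_1}=(t^2-t)|a_1|^2Q$. So $U$ commutes with $Q$.
\item If $a_2/a_1$ is not real, then $a_2X_{a_1}-a_1X_{a_2}$ is a nonzero multiple of $Y=S+cQ$ for some $c\neq0$. Being unitary, $U$ commutes with $Y^*Y=I+|c|^2Q$, and hence with $Q$.
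\end{itemize}
This proves the claim. Finally, $X_{a_1}^k1$ is a polynomial of degree exactly $k$, so $1$ is cyclic for $X_{a_1}$. It follows that $U$ is a scalar and $\psi=\p$.\qed

\thmskp

For regular symbols that are not inner, Theorem \ref{T:limit} takes the place of the operators $X_a$.

\begin{proposition}\label{P:constants}
Let $\p$ be regular and not inner, with Denjoy--Wolff point on $\uc$. Let $\psi$ be an analytic self-map that is analytic at its Denjoy--Wolff point if that point lies on $\uc$. Suppose $UC_\psi=C_\p U$ and $U1$ is not constant. Then $\p$ and $\psi$ are rotation conjugates of the same affine map $\alpha_q$.
\end{proposition}

\noindent\emph{Proof.} The function $g=U1$ is a nonconstant invariant function for $\p$, and $U^*1$ is one for $\psi$. No power of $C_\p$ is the identity, so $\psi$ does not have finite order. By Lemma \ref{L:const}, $\psi$ has no fixed point in $\ud$. After rotating we may assume that both maps have Denjoy--Wolff point $1$. Then (\ref{E:radius}) gives $\psi'(1)=\p'(1)=:q$.

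Fix $n\geq1$. The functions
\[
C_\psi^kC_\psi^{*n}1=K_{b_n}\circ\psi_k\qquad(k=1,2,\dots)
\]
are uniformly bounded and converge pointwise to the constant $\mu_n=1/(1-\bar b_n)$. Hence they converge weakly. Applying $U$, we find that $C_\p^kC_\p^{*n}g\to\mu_ng$ weakly, and so pointwise. This is (\ref{E:limit}) with $\mu=\mu_n$. By Theorem \ref{T:limit}, every $\mu_n$ is real, and therefore so is every $b_n$.

If $q=1$, this contradicts Lemma \ref{L:parabolic} applied to $\psi$. Hence $q<1$, and (\ref{E:mass}) gives
\[
\frac1{1-b_n}=\sum_{\zeta\in Z_n}\frac1{|\p_n'(\zeta)|},\qquad Z_n=\{\zeta\in\uc:\p_n(\zeta)=1\}.
\]
The sets $Z_n$ increase with $n$, and all of them lie in $\{\zeta\in\uc:|\p(\zeta)|=1\}$. This last set is finite, because $|\p|^2-1$ is real analytic on $\uc$ and not identically zero. So $Z_{n+1}=Z_n$ for large $n$. For $\zeta\in Z_n$ we have $\p_{n+1}'(\zeta)=q\,\p_n'(\zeta)$, and therefore
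\[
1-b_{n+1}=q(1-b_n)\qquad\text{for large }n.
\]
In other words, $\psi$ agrees with $\alpha_q$ at infinitely many points converging to $1$. Since $\psi$ is analytic at $1$, we conclude that $\psi=\alpha_q$.

Now $\psi$ is regular and not inner, $\p$ is analytic at $1$, and $U^*1$ is not constant. The same argument, with the roles of the two maps exchanged, gives $\p=\alpha_q$.\qed

\thmskp

Our main result follows. Its hypothesis on the orbit is automatic when $\p$ has no fixed point in $\ud$.

\begin{theorem}\label{T:main}
Let $\p$ be a regular self-map of $\ud$ for which the orbit of the origin is infinite. Let $\psi$ be an analytic self-map of $\ud$ that is analytic at its Denjoy--Wolff point if that point lies on $\uc$. Then $C_\p$ and $C_\psi$ are unitarily equivalent if and only if $\psi$ is a rotation conjugate of $\p$.
\end{theorem}

\noindent\emph{Proof.} Rotation conjugates always induce unitarily equivalent operators. For the converse, suppose $UC_\psi=C_\p U$. Since $\p(0)\neq0$, Proposition \ref{P:inner} covers the case of inner $\p$. Assume then that $\p$ is not inner, and let $\omega$ be its Denjoy--Wolff point.

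If $U1$ is not constant, then $|\omega|=1$ by Lemma \ref{L:const}, and Proposition \ref{P:constants} completes the proof. If $U1$ is constant, Lemma \ref{L:orbit} lets us assume that $\psi(a_n)=\p(a_n)$ for all $n$. The points $a_n$ are distinct and converge to $\omega$. If $|\omega|=1$, then $\omega$ is also the Denjoy--Wolff point of $\psi$, because $\psi_n(0)=a_n$. In every case, then, both maps are analytic at $\omega$, and the identity theorem gives $\psi=\p$.\qed

\thmskp

Collecting the results, $C_\p$ determines $\p$ up to rotation conjugacy
\begin{itemize}
\item among all symbols, if the orbit of the origin is infinite and fails the Blaschke condition (Campbell-Wright's argument);
\item among all symbols, if $\p$ is inner and $\p(0)\neq0$;
\item among all symbols analytic at their Denjoy--Wolff points, if $\p$ is regular and has no fixed point in $\ud$.
\end{itemize}
The last item classifies the composition operators with rational, fixed-point-free symbols completely.

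\section{Irreducibility}\label{S:irred}

A closed subspace \emph{reduces} an operator if it is invariant for the operator and its adjoint. An operator is \emph{irreducible} if it has no reducing subspaces other than the two trivial ones. Reducing subspaces of composition operators were studied by Guyker \cite{Guy}. If $\p(0)=0$, the constants always reduce $C_\p$.

If $P$ is the projection onto a reducing subspace of $C_\p$, then $I-2P$ is a unitary operator commuting with $C_\p$. The previous section therefore applies with $\psi=\p$.

\begin{theorem}\label{T:irred}
The operator $C_\p$ is irreducible in each of the following cases.
\begin{itemize}
\item[(a)] The orbit of the origin is infinite and $\sum_n(1-|\p_n(0)|)=\infty$.
\item[(b)] The map $\p$ is inner, $\p(0)\neq0$, and $\p_2$ is not the identity.
\item[(c)] The map $\p$ is regular, is not inner, and is not a rotation conjugate of any $\alpha_q$. Its Denjoy--Wolff point $\omega$ lies on $\uc$, satisfies $\p'(\omega)<1$, and is the only periodic point of $\p$ on $\uc$.
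\end{itemize}
\end{theorem}

\noindent\emph{Proof.} Case (b) is contained in Proposition \ref{P:inner}. In the other two cases, let $P$ be the projection onto a reducing subspace $\mathcal M$. Then $(I-2P)1$ is constant, by Lemma \ref{L:const} in case (a) and by Proposition \ref{P:constants} in case (c). So $P1$ is $0$ or $1$. Passing to $\mathcal M^\perp$ if necessary, we may assume $1\in\mathcal M$. Then $\mathcal M$ contains $K_{a_n}=C_\p^{*n}1$ for every $n$. In case (a) these kernels span a dense subspace, so $\mathcal M=H^2$.

In case (c), take $\omega=1$ and $q=\p'(1)$. The orbit of a point of $\uc$ either enters $\ud$ or stays in the finite set where $|\p|=1$. In the second event it becomes periodic, and so it reaches $1$. Thus every point of $\overline\ud$ is attracted to $1$. Since $1$ is an attracting fixed point and $\overline\ud$ is compact, $\p_k\to1$ uniformly on $\overline\ud$.

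Let $\sigma$ be the Koenigs function from the proof of Theorem \ref{T:limit}, with $\sigma^{-1}$ analytic on $\{|u|<\delta\}$. Choose $k_0$ so large that $f=\sigma\circ\p_{k_0}$ is defined on $\overline\ud$ and satisfies $|f|\leq\delta/2$. For each $l\geq0$, the function
\[
F_l(z)=\frac{(1-z)^l}{\prod_{j=1}^l(1-\bar a_jz)}
\]
is a linear combination of $K_{a_0},\dots,K_{a_l}$, and it vanishes to order exactly $l$ at $1$. Hence the functions
\[
q^{-kl}C_\p^{k_0+k}F_l=q^{-kl}(F_l\circ\sigma^{-1})(q^kf)
\]
lie in $\mathcal M$ and converge uniformly, as $k\to\infty$, to a nonzero multiple of $f^l$.

So $\mathcal M$ contains every power of $f$. For a polynomial $F$, the function $C_\p^{k_0}F=(F\circ\sigma^{-1})(f)$ is a uniformly convergent power series in $f$. It follows that $\mathcal M$ contains the range of $C_\p^{k_0}$. If $v\perp\mathcal M$, then $C_\p^{k_0}v$ lies in both $\mathcal M$ and $\mathcal M^\perp$. Since $C_\p$ is injective, $v=0$.\qed

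\thmskp

These three cases suffice for linear fractional maps.

\begin{corollary}\label{C:lft}
Let $\p$ be a nonconstant linear fractional self-map of $\ud$ with $\p(0)\neq0$. Then $C_\p$ is reducible if and only if $\p_2$ is the identity or $\p$ is a rotation conjugate of some $\alpha_q$.
\end{corollary}

\noindent\emph{Proof.} Suppose $\p$ is of neither kind. If $\p$ is an automorphism, use (b). Otherwise let $\omega$ be its Denjoy--Wolff point. If $\omega\in\ud$, then injectivity makes the orbit of the origin infinite, and (a) applies. If $|\omega|=1$ and $\p'(\omega)=1$, the half-plane form of $\p$ is $W+\beta$ with $\re\beta>0$, so (a) applies by Lemma \ref{L:parabolic}. If $|\omega|=1$ and $\p'(\omega)<1$, then $\omega$ is the only point of $\uc$ mapped into $\uc$, and (c) applies.

Conversely, suppose $C_\p^2=I$. The self-adjoint operator
\[
C_\p^*C_\p+C_\p C_\p^*=T_{a_1}+T_{a_1}^{-1}
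\]
commutes with $C_\p$. It is not a scalar, since the spectrum of $T_{a_1}$ is a nondegenerate interval. So $C_\p$ is reducible. The affine maps are treated in the next section.\qed

\section{The Affine Exception and Examples}\label{S:example}

The special structure of $C_{\alpha_q}$ has long been known; see Deddens \cite{Ded} and Cowen \cite{Cow}. We include a short argument showing that the exception in Proposition \ref{P:constants} does occur.

For $w\in\ud$ put $u(w)=1/(1-w)$, so that $\re u(w)>1/2$, and let
\[
e_w(t)=\overline{u(w)}\,e^{-t\overline{u(w)}}\qquad(t>0).
\]
In $L^2((0,\infty),e^t\,dt)$ we have
\[
\langle e_w,e_z\rangle=\frac{u(z)\overline{u(w)}}{u(z)+\overline{u(w)}-1}=K_w(z).
\]
The functions $e_w$ span a dense subspace, by uniqueness for the Laplace transform. Hence $K_w\mapsto e_w$ extends to a unitary operator. Since $u(\alpha_q(w))=u(w)/q$, it carries $C_{\alpha_q}^*$ to the dilation $F(t)\mapsto q^{-1}F(t/q)$. Multiplication by $t^{2\pi i/\log q}$ is unitary and commutes with this dilation, but it does not send $e_0$ to a multiple of itself. So $C_{\alpha_q}$ is reducible, and a unitary operator in its commutant moves the constants.

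Theorem \ref{T:main} separates operators that share many familiar invariants. Fix $0<q<1$ and consider the Cowen--Kriete maps
\[
\p_r(z)=\frac{(r+q)z+1-q}{r(1-q)z+1+qr}\qquad(0\leq r\leq1),
\]
where the subscript is now a parameter. Each has Denjoy--Wolff point $1$ and derivative $q$ there. Each $C_{\p_r}^*$ is subnormal \cite{CoK}, so all of these operators have norm and spectral radius $q^{-1/2}$. But $\p_r(0)=(1-q)/(1+qr)$, so no two of the maps are rotation conjugates, and no two of the operators are unitarily equivalent. By Corollary \ref{C:lft}, only the one with $r=0$ is reducible.

The proof of Proposition \ref{P:constants} used all iterates of $\p$, and the first alone would not have sufficed. For $\p(z)=(3+z^2)/4$, both $1$ and $-1$ are mapped to $1$, with derivatives of modulus $1/2$. For $n=1$, the sum in (\ref{E:mass}) and the number $1/(1-\p_n(0))$ are both $4$, so there is no contradiction. For $n=2$ they are $8$ and $64/7$. This operator is irreducible by Theorem \ref{T:irred}(c).

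Two parts of the general problem remain beyond these methods. If $\p$ is neither inner nor regular and the orbit of the origin satisfies the Blaschke condition, we can neither locate the constants nor recover $\p$ from the orbit. The second of these difficulties also accounts for the hypothesis on $\psi$ in Theorem \ref{T:main}. If $\p$ is not inner and the orbit of the origin is finite, as when $\p(0)=0$, the orbit carries too little information. We end with the question that these cases leave.

\thmskp

\noindent{\emph{Question}:} Suppose $C_\p$ and $C_\psi$ are unitarily equivalent and are not isometries. Must $\psi$ be a rotation conjugate of $\p$?

\end{document}
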